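\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Ill-posedness for supercritical waves]{A short proof of ill-posedness for energy supercritical waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ibrahim, Majdoub and Masmoudi on ill-posedness in the energy space for wave equations with a general supercritical potential $F$. The height of the data is chosen as a maximum point of $F(s)\e^{-s/h}$. The resulting inequality controls both the potential energy and the associated ODE, so that one construction gives both parts of the theorem in every dimension $d\geq2$. Supercritical growth is needed only along a sequence, and this condition is optimal.
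\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Cauchy problem for
\begin{equation}\label{wave}
\partial_t^2u-\Delta u+F'(u)=0,\qquad t\geq0,\quad x\in\R^d,\quad d\geq2.
\end{equation}
The potential $F\in C^2(\R)$ is even and defocusing, that is,
\begin{equation}\label{general}
F(0)=F'(0)=0,\qquad sF'(s)\geq0\quad\text{for all }s\in\R.
\end{equation}
We call it \emph{supercritical} when
\begin{equation}\label{super}
\limsup_{s\to\infty}\frac{F(s)}{s^{\frac{2d}{d-2}}}=\infty\quad(d\geq3),
\qquad
\limsup_{s\to\infty}\frac{\log F(s)}{s^2}=\infty\quad(d=2).
\end{equation}
Examples are $F(s)=s^8$ for $d=3$ and $F(s)=\e^{s^4}-1$ for $d=2$. The energies of a solution $u$ and of a datum $(\varphi,0)$ are
$$
E(u(t))=\|\nabla_{t,x}u(t)\|_{L^2}^2+2\int F(u(t))\,dx,\qquad
E(\varphi)=\|\nabla\varphi\|_{L^2}^2+2\int F(\varphi)\,dx.
$$

\begin{defi}\label{weak}
Let $\varphi\in C_c^\infty(\R^d)$. A \emph{weak solution} with data $(\varphi,0)$ is a distributional solution $u$ of the Cauchy problem such that $\nabla_{t,x}u\in L^\infty_tL^2_x$, $F'(u)\in L^1_{\rm loc}([0,\infty)\times\R^d)$, and $E(u(t))\leq E(\varphi)$ for almost every $t$.
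\end{defi}

Such solutions exist by the compactness method of Strauss \cite{St70}. They satisfy $u(t)=\varphi+\int_0^t\partial_tu\in H^1$. By the equation, $\partial_tu$ is weakly continuous in $L^2$, so $\partial_tu(t)$ is defined at every time.

We first review some earlier work. For pure powers and $d\geq3$, the problem is well-posed in the energy space up to the critical exponent; see Ginibre--Velo \cite{GV} and Shatah--Struwe \cite{SS}. Above that exponent, Lebeau \cite{Le} found a loss of regularity, and Christ, Colliander and Tao \cite{CCT} proved ill-posedness by means of scaling and an ODE approximation. Finite time blow-up for certain supercritical powers is the subject of the recent preprints \cite{CIP,SWZ}.

General potentials have no scaling. They were treated by Ibrahim, Majdoub and Masmoudi in \cite[Theorem 2.1]{IMM}, announced in \cite{IMM07}, under the assumption that the quotients in \eqref{super} increase to infinity.\footnote{All numbering and comments concerning \cite{IMM} refer to the arXiv version of June 2009. The statement there points to the model equation with $F'(u)=u^7$, while its hypotheses and the proof of its first part concern \eqref{wave}. We prove it for \eqref{wave}.} Their idea, which we keep, is to use data that are constant on a ball, so that the solution obeys an ODE in a light cone. Their proof consists of three constructions. The first gives data of bounded energy for $d\geq3$, using the period of the ODE. The second gives unbounded growth, for $F'(u)=u^7$ and $d=3$, using oscillating data and an exact relation between two periods. The third deals with $d=2$ and relies on three lemmas about exponential integrals. We know of no other proof for general $F$.

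Here all of this is replaced by one observation. If $a$ maximizes $F(s)\e^{-s/h}$ on an interval $[0,A]$, then
\begin{equation}\label{key}
F(s)\leq F(a)\,\e^{(s-a)/h}\qquad\text{for }0\leq s\leq a.
\end{equation}
This inequality is used twice. In space, it bounds the potential energy density of a logarithmic profile by an integrable power of $|x|$. In time, it shows that the ODE turns half of its energy into kinetic energy by time $2h/\sqrt{F(a)}$. The two cases in \eqref{super} differ only in the choice of $h$, and the two parts of the theorem differ only in the value of a parameter.

Logarithmic profiles go back to Moser \cite{Mo}. Selecting a point by a weighted maximum is a familiar device, as with P\'olya peaks in function theory. Stopping the ODE before it reaches zero was done for the nonlinearity $u\e^{4\pi u^2}$ in \cite[Section 4.3]{IMM}.

The results are stated in Section 2. Section 3 records the finite speed of propagation and an ODE estimate, and Section 4 contains the proof. Section 5 is a supplement with no counterpart in the proof given in \cite{IMM}. It derives the finite speed of propagation, which is taken for granted there, from Definition \ref{weak}.

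We write $B_r$ for the ball of radius $r$ about the origin. Except in Section 5, the constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $d$.

\section{Main results}

The following statement contains \cite[Theorem 2.1]{IMM}.

\begin{thm}\label{main}
Let $d\geq2$, and assume \eqref{general} and \eqref{super}.
\begin{enumerate}
\item[1)] There are $\varphi_k\in C_c^\infty(\R^d)$ and $t_k\in(0,1)$ with
$$
\|\varphi_k\|_{H^1}\to0,\qquad t_k\to0,\qquad \sup_kE(\varphi_k)<\infty,
$$
such that all weak solutions $u_k$ of \eqref{wave} with data $(\varphi_k,0)$ satisfy
$$
\liminf_{k\to\infty}\|\partial_tu_k(t_k)\|_{L^2}\gtrsim1.
$$
Thus the problem is ill-posed in $H^1\times L^2$: no solution map is continuous at the origin.
\item[2)] If the bound on $E(\varphi_k)$ is replaced by $\int F(\varphi_k)\,dx\to\infty$, the sequences can be chosen so that $\|\partial_tu_k(t_k)\|_{L^2}\to\infty$.
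\end{enumerate}
\end{thm}

Both parts come from a single quantitative statement.

\begin{prop}\label{quant}
Under the same assumptions, let $M\geq1$ and $0<\varepsilon\leq1$. There are a radial $\varphi\in C_c^\infty(\R^d)$ and a time $\tau\in(0,\varepsilon)$ such that
$$
\|\varphi\|_{H^1}\leq\varepsilon,\qquad \int F(\varphi)\,dx\approx M,\qquad
\|\partial_tu(\tau)\|_{L^2}^2\gtrsim M
$$
for every weak solution $u$ with data $(\varphi,0)$.
\end{prop}

\begin{rem}
Condition \eqref{super} is also necessary. If it fails, then $F(s)\leq C(s^2+|s|^{2d/(d-2)})$ when $d\geq3$, and $F(s)\leq C(\e^{\alpha s^2}-1)$ for some $\alpha>0$ when $d=2$. In the first case we use Sobolev's inequality. In the second we use the Moser--Trudinger inequality \cite{AT}, in the form $\int_{\R^2}(\e^{z^2}-1)\,dx\leq C\|z\|_{L^2}^2$ for $\|\nabla z\|_{L^2}\leq1$. Either way, $\|\varphi_k\|_{H^1}\to0$ implies $E(\varphi_k)\to0$, and hence $\sup_t\|\partial_tu_k(t)\|_{L^2}\to0$.
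\end{rem}

\section{Background material}

For $a>0$, let $\Phi$ be the solution of
\begin{equation}\label{ode}
\ddot\Phi+F'(\Phi)=0,\qquad \Phi(0)=a,\quad\dot\Phi(0)=0.
\end{equation}
It is global, because $F\geq0$ and $\dot\Phi^2=2F(a)-2F(\Phi)$.

\subsection{Finite speed of propagation}

\begin{lem}\label{cone}
Let $\varphi\in C_c^\infty(\R^d)$ be radial and equal to $a$ on $B_{2\ell}$. Then every weak solution with data $(\varphi,0)$ satisfies $u(t,x)=\Phi(t)$ for $0\leq t\leq\ell$ and $|x|<\ell$.
\end{lem}

As in \cite{IMM}, this is the only property of weak solutions that enters the argument. So if finite speed of propagation is regarded as part of the notion of a weak solution, the proof is complete at the end of Section 4. For Definition \ref{weak}, the lemma is proved in Section 5.

\subsection{The associated ODE}

\begin{lem}\label{fall}
Suppose that $h>0$, $F(a)>0$ and \eqref{key} holds. Then $\dot\Phi(\tau)^2=F(a)$ for some $0<\tau\leq2h/\sqrt{F(a)}$.
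\end{lem}

\begin{proof}
Let $\tau\in(0,\infty]$ be the first time at which $F(\Phi)=F(a)/2$. On $(0,\tau)$ we have $\Phi>0$, hence $\ddot\Phi\leq0$. Also $\ddot\Phi(0)<0$, since \eqref{key} gives $F'(a)\geq F(a)/h$. Thus $y=(a-\Phi)/h$ is positive and increasing on $(0,\tau)$. By \eqref{key}, $\e^{-y}>1/2$ there, so $y<1$ and
$$
h^2\dot y^2=2F(a)-2F(\Phi)\geq2F(a)(1-\e^{-y})\geq F(a)\,y.
$$
Integrating, $t\sqrt{F(a)}\leq2h\sqrt{y(t)}<2h$ for all $t<\tau$. Therefore $\tau\leq 2h/\sqrt{F(a)}$, and $\dot\Phi(\tau)^2=F(a)$ by the definition of $\tau$.
\end{proof}

\section{Ill-posedness in the energy space}

\subsection{Proof of Proposition \ref{quant}}\quad

\medskip
\noindent$\bullet$ \emph{Choice of the height.}
Let $A\to\infty$ along a sequence realizing \eqref{super}, and set
$$
h=\begin{cases}A&\text{if }d\geq3,\\ 2A/\log F(A)&\text{if }d=2,\end{cases}
\qquad \rho^d=\frac{M\e^{A/h}}{F(A)},\qquad \eta=Ah\rho^{d-2}.
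$$
For $d\geq3$ this means $\rho^d=\e M/F(A)$ and $\eta=A^2(\e M/F(A))^{(d-2)/d}$. For $d=2$ it means $\rho^2=M/\sqrt{F(A)}$ and $\eta=2A^2/\log F(A)$. In both cases
\begin{equation}\label{small}
\rho\to0,\qquad \eta\to0,\qquad\text{and}\quad 0<h\leq A\quad\text{for large }A.
\end{equation}
Let $a$ maximize $F(s)\e^{-s/h}$ on $[0,A]$. Then $a>0$, $F(a)>0$, and \eqref{key} holds. Define $r>0$ by
$$
F(a)\,r^d=M.
$$
Comparing the maximum with the value at $s=A$, we get
\begin{equation}\label{radius}
r\leq r\,\e^{a/(dh)}\leq\rho.
\end{equation}

\medskip
\noindent$\bullet$ \emph{Construction of $\varphi$.}
Consider the radial Lipschitz function
$$
\psi(x)=\Big(a-(d+1)\,h\log_+\frac{|x|}{r}\Big)_+ .
$$
It equals $a$ on $B_r$ and, by \eqref{radius}, vanishes outside $B_\rho$. As a function of $s=|x|$, it satisfies $s|\psi'(s)|\leq(d+1)h$ and $\int_0^\rho|\psi'|\,ds=a$. Hence
$$
\|\nabla\psi\|_{L^2}^2\approx\int_0^\rho|\psi'|^2s^{d-1}\,ds\lesssim ah\rho^{d-2}\leq\eta,
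$$
and $\|\psi\|_{H^1}^2\lesssim\eta$ by Poincar\'e's inequality, once $\rho\leq1$. Moreover, \eqref{key} gives
$$
F(\psi(x))\leq F(a)\Big(\frac{r}{|x|}\Big)^{d+1}\qquad\text{for }|x|\geq r,
$$
so that $\int F(\psi)\,dx\approx F(a)r^d=M$.

Let $\varphi$ be the convolution of $\psi$ with a nonnegative radial mollifier. If the mollifier is narrow enough, then $\varphi=a$ on $B_{r/2}$, and we still have $\|\varphi\|_{H^1}^2\lesssim\eta$ and $\int F(\varphi)\,dx\approx M$.

\medskip
\noindent$\bullet$ \emph{Construction of $\tau$.}
Take $\tau$ from Lemma \ref{fall}. Since $M\geq1$, $h\leq A$ and $r\leq\rho$,
$$
\tau\leq\frac{2h}{\sqrt{F(a)}}=2r\Big(\frac{h^2r^{d-2}}{M}\Big)^{1/2}\leq2r\sqrt\eta.
$$
By \eqref{small}, we can fix $A$ so large that $\|\varphi\|_{H^1}\leq\varepsilon$ and $\tau<r/4<\varepsilon$. Lemma \ref{cone} with $\ell=r/4$ then gives, for every weak solution,
$$
\|\partial_tu(\tau)\|_{L^2}^2\geq\dot\Phi(\tau)^2\,|B_{r/4}|=4^{-d}|B_1|\,M.
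$$
This proves the proposition.\qed

\subsection{Proof of Theorem \ref{main}}
Apply Proposition \ref{quant} with $\varepsilon=1/k$, taking $M=1$ for the first part and $M=k$ for the second.\qed

\begin{rem}
In dimension two it is essential to stop the ODE early. Bounded energy forces $r\leq CF(a)^{-1/2}$, whereas $\Phi$ needs a time at least $a/\sqrt{2F(a)}\gg r$ to reach zero. In particular, the comparison $T_k\ll\varepsilon_k\e^{-k/2}$ between the period and the radius, in the two-dimensional part of \cite[Section 4.1]{IMM}, does not hold as written. The argument above repairs this step.
\end{rem}

\section{Finite speed of propagation for weak solutions}

We prove Lemma \ref{cone} by constructing a bounded solution and showing that every weak solution coincides with it. The second step is a variant of the weak--strong uniqueness argument of Struwe \cite{Stru}. The idea of controlling a nonlinearity of arbitrary growth by testing against a truncation is due to Majdoub and Masmoudi \cite{MM}. Radial bounds and weak--strong uniqueness were combined, in an exterior domain, by D'Ancona \cite{DA}.

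In this section $f=F'$, $0\leq t\leq\ell$, and $\iint$ denotes the integral over $(0,t)\times\R^d$. Constants may depend on $F$, $\varphi$ and $\ell$.

\subsection{A bounded solution}
Fix an even $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. For $L>\sup|\varphi|+\sup_{[0,\ell]}|\Phi|$, put
$$
f_L(s)=\chi(s/L)f(s),\qquad F_L(s)=\int_0^sf_L.
$$
Then $0\leq F_L\leq F$, and $F_L=F$ on $[-L,L]$. Since $f_L$ is $C^1$ and globally Lipschitz, the contraction principle and the linear energy estimates show that
$$
\partial_t^2v-\Delta v+f_L(v)=0,\qquad (v,v_t)(0)=(\varphi,0)
$$
has a unique global solution $v\in C_tH^2\cap C_t^1H^1\cap C_t^2L^2$. It is radial, conserves its energy, and propagates at speed at most one. In particular, $v$ vanishes for large $|x|$, and $v=\Phi(t)$ on $[0,\ell]\times B_\ell$.

Conservation of energy bounds $\|v(t)\|_{H^1}$ on $[0,\ell]$ independently of $L$. For radial $z\in H^1$ we have Strauss's inequality \cite{St77},
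$$
|x|^{d-1}z(x)^2\leq2\int_{|x|}^\infty|zz'|\,s^{d-1}\,ds\lesssim\|z\|_{H^1}^2.
$$
Using it outside $B_\ell$, and $v=\Phi$ inside, we find that $|v|\leq K$ on $[0,\ell]\times\R^d$, with $K$ independent of $L$. We now fix $L\geq K+1$. The same reasoning, applied to $v_t\in C_tH^1$, shows that $v_t$ is bounded.

\subsection{Uniqueness}
Let $u$ be a weak solution with data $(\varphi,0)$. Set
$$
w=u-v,\qquad N=f_L(u)-f_L(v),\qquad g=f-f_L.
$$
Then $|N|\lesssim|w|$, and $w$ solves $\partial_t^2w-\Delta w+N+g(u)=0$ with zero data. The weak form of \eqref{wave} reads
\begin{equation}\label{test}
\int u_t(t)\zeta(t)\,dx=\iint\big(u_t\zeta_t-\nabla u\cdot\nabla\zeta-f(u)\zeta\big).
\end{equation}
It holds for every bounded $\zeta\in H^1((0,\ell)\times\R^d)$ that vanishes for large $|x|$. Indeed, after reflection in time, the mollifications of $\zeta$ are uniformly bounded and converge in $H^1$, in $C_tL^2$, and almost everywhere. The same identity holds for $v$.

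\medskip
\noindent$\bullet$ \emph{Energy of the difference.}
For almost every $t$ we have
\begin{align*}
\|\nabla_{t,x}u(t)\|_{L^2}^2&\leq\|\nabla\varphi\|_{L^2}^2-2\iint f_L(u)u_t,\\
\|\nabla_{t,x}v(t)\|_{L^2}^2&=\|\nabla\varphi\|_{L^2}^2-2\iint f_L(v)v_t,\\
\int\nabla_{t,x}u(t)\cdot\nabla_{t,x}v(t)\,dx&=\|\nabla\varphi\|_{L^2}^2-\iint\big(f(u)v_t+f_L(v)u_t\big).
\end{align*}
The first line follows from the energy inequality, from $F_L(u)\leq F(u)$ and $F_L(\varphi)=F(\varphi)$, and from the chain rule for $\int F_L(u)\,dx$. The second is conservation of energy. The third is the sum of \eqref{test} with $\zeta=v_t$ and the identity
$$
\int\nabla u(t)\cdot\nabla v(t)\,dx=\|\nabla\varphi\|_{L^2}^2+\iint\big(\nabla u\cdot\nabla v_t-u_t\Delta v\big).
$$
Combining the three lines, and recalling that $v_t$ is bounded, we obtain
\begin{equation}\label{diff}
\|w_t(t)\|_{L^2}^2\leq-2\iint Nw_t+2\iint g(u)v_t\lesssim\iint\big(|w||w_t|+|g(u)|\big).
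\end{equation}

\medskip
\noindent$\bullet$ \emph{Control of $g(u)$.}
Let $\beta(s)=\max(-1,\min(s,1))$. Wherever $g(u)\neq0$, it has the sign of $u$, and $|u|>L\geq|v|+1$. Hence $g(u)\beta(w)=|g(u)|$ everywhere. Test the equation for $w$ against $\beta(w)\chi(|x|/n)$ and let $n\to\infty$. The term containing the gradient of the cutoff tends to zero. Since $0\leq\beta'\leq1$ and $|\beta(w)|\leq|w|$, we are left with
\begin{equation}\label{tail}
\begin{aligned}
\iint|g(u)|&\leq\iint\Big(\beta'(w)\big(w_t^2-|\nabla w|^2\big)-N\beta(w)\Big)-\int w_t(t)\beta(w(t))\,dx\\
&\lesssim\iint\big(w_t^2+w^2\big)+\|w(t)\|_{L^2}\|w_t(t)\|_{L^2}.
\end{aligned}
\end{equation}

Finally, put $Y(t)=\iint w_t^2$, so that $\|w(t)\|_{L^2}^2\leq\ell\,Y(t)$. By \eqref{diff} and \eqref{tail}, $Y'\lesssim Y+\sqrt{YY'}$, and therefore $Y'\lesssim Y$ almost everywhere. As $Y(0)=0$, Gronwall's lemma gives $Y=0$. Thus $u=v$ on $[0,\ell]\times\R^d$, which proves Lemma \ref{cone}.\qed

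\end{document}
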